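\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{cla}{Claim}
\newtheorem*{cla1}{Claim 1}
\newtheorem*{cla2}{Claim 2}
\newtheorem*{cla3}{Claim 3}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{claimproof}{\par\noindent{\em Proof of claim.}}{\hfill$\blacksquare$\par\medskip}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\var}[1]{\mathcal{#1}}
\newcommand{\rel}[1]{\mathbb{#1}}
\newcommand{\clo}{\operatorname{Clo}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\LL}{\boldsymbol{\mathcal L}}
\newcommand{\FF}{\mathfrak F}
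\newcommand{\vege}{\hfill$\bigstar$}

\begin{document}

\title[Prime Maltsev filters]{Prime Maltsev filters determined by commutative semirings and strictly simple algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A variety is Hobby-McKenzie if it admits an idempotent Maltsev condition that fails in the two-element semilattice. We replace the semilattice by the affine algebra of any commutative semiring, and by any finite strictly simple idempotent algebra. In both cases we determine exactly when the resulting class of interpretability types is prime. In particular, continuum many prime Maltsev filters lie between the Hobby-McKenzie and the Taylor filters. We also prove that the primeness of a linear idempotent Maltsev condition can always be tested on joins with one idempotent joinand.
\end{abstract}

\maketitle

\section{Introduction}

Every Maltsev condition determines a filter in the lattice $\LL$ of interpretability types of varieties. Garcia and Taylor~\cite{GT} asked which of these filters are prime. Primeness means that if two sets of identities in disjoint signatures imply the condition together, then one of them implies it alone.

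Many answers concern idempotent or linear varieties only, see~\cite{BS,KS2,O,VW}. Without such restrictions, Gyenizse, Mar\'oti and Z\'adori proved that congruence permutability is prime~\cite{GMZ2}, and that being $n$-permutable for some $n$ is not~\cite{GMZ1}. Together with Bodor, they proved that the Taylor filter is prime~\cite{BGMZ1}. The work closest to ours is~\cite{BGMZ2}, whose main theorem states that the Hobby-McKenzie filter is prime. By~\cite{KK}, this is the filter of varieties that satisfy a non-trivial congruence identity.

The last three filters have a common form. For an idempotent algebra $\alg A$, let $\FF(\alg A)$ consist of the types of the varieties that admit an idempotent Maltsev condition failing in $\alg A$. The two-element set, semilattice and lattice yield the Taylor filter, the Hobby-McKenzie filter and the filter of $n$-permutability for some $n$, respectively. We ask for which $\alg A$ the class $\FF(\alg A)$ is prime. We give a complete answer for two families of algebras, both of which contain the two-element semilattice.

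The first family consists of the algebras $\alg A_R$ of affine combinations over commutative semirings $R$. Let $J$ be the ideal generated by the products of two additively invertible elements of $R$. Theorem~\ref{semiring} states that $\FF(\alg A_R)$ is prime if and only if $\alg A_R$ and $\alg A_{R/J}$ admit the same idempotent Maltsev conditions. The theorems on the Hobby-McKenzie and the Taylor filters are the cases of the Boolean semiring and of the non-negative integers. Other semirings give continuum many prime Maltsev filters between these two.

The second family consists of the finite strictly simple idempotent algebras, and it includes all two-element idempotent algebras. By Theorem~\ref{simple}, the prime cases are the two-element set, the two-element semilattice, and one algebra for each pair consisting of a finite group and a parameter $2\le k\le\omega$.

We also obtain a general criterion. In Theorem~\ref{same} we show that if two varieties admit the same idempotent Maltsev conditions, then their join admits no further linear one. It follows that a linear idempotent Maltsev condition is prime if and only if it is prime for joins in which one joinand is idempotent. The same holds for $\FF(\alg A)$ with any finite $\alg A$, see Corollary~\ref{criterion}. One cannot require both joinands to be idempotent, as $n$-permutability for some $n$ shows by~\cite{VW} and~\cite{GMZ1}.

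As in~\cite{BGMZ1,BGMZ2,GMZ2,O}, we prove primeness by finding a relational structure that is compatible in both joinands. We do not use the results of~\cite{BGMZ2}. In fact, Lemma~5.1 in the arXiv version of that paper, from which its main theorem is derived, is false as stated, see Example~\ref{gap}. The theorem itself is true, and Section 4 contains a complete proof of it.

The paper is organized as follows. Section 2 fixes the notation and collects the known facts that we use. In Section 3 we prove two lemmas on partitioned structures and deduce the general criterion. Section 4 deals with semirings, and Section 5 with strictly simple algebras.

\section{Preliminaries}

\subsection{Varieties and relational structures}

Algebras are denoted by bold capitals and relational structures by blackboard bold capitals. Constants are treated as constant unary operations, and terms that are equal in the variety at hand are identified. We write $\clo(\alg A)$ for the clone of $\alg A$ and $\Var(\alg A)$ for the variety generated by $\alg A$.

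The notation $\var V\le\var W$ means that there is a homomorphism from the clone of $\var V$ to the clone of $\var W$. The join of a set of varieties is defined by the union of their identities, written in disjoint signatures. The {\em full idempotent reduct} $\var V_\Id$ is the variety whose clone consists of the idempotent terms of $\var V$. We do not distinguish in notation between a variety and its interpretability type.

A relational structure is {\em compatible in an algebra} if they have the same base set and the operations preserve the relations. It is {\em compatible in a variety} if it is compatible in some member of the variety. Recall that the clone of a finite algebra consists of the operations that preserve all of its compatible relations.

Elementary equivalence is denoted by $\equiv$. A structure elementarily equivalent to a finite one is isomorphic to it. We use the compactness theorem, Ehrenfeucht-Fra\"iss\'e games, and Robinson's joint consistency theorem, see~\cite{CK}. The last of these says that if two structures have elementarily equivalent reducts to the intersection of their languages, then the union of their theories has a model.

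\subsection{Idempotent Maltsev conditions}

By an {\em idempotent condition} we mean an idempotent strong Maltsev condition, that is, a finite set $\sigma$ of identities that contains $f(x,\dots,x)=x$ for each of its function symbols $f$. It is {\em linear} if each side of each identity contains at most one occurrence of a function symbol. Let $\var V_\sigma$ be the variety defined by $\sigma$. A variety $\var V$ {\em admits} $\sigma$ if $\var V_\sigma\le\var V$, and an algebra $\alg A$ admits $\sigma$ if $\Var(\alg A)$ does. If $\var V_{\sigma_0}\ge\var V_{\sigma_1}\ge\cdots$, then the varieties that admit some $\sigma_n$ form a {\em Maltsev filter}.

\begin{definition}
For an idempotent algebra $\alg A$, let $\FF(\alg A)$ be the class of the types of the varieties that admit an idempotent condition not admitted by $\alg A$. We call an upwardly closed class in $\LL$ {\em prime} if its complement is closed under binary joins. For proper filters this is the usual notion.\vege
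\end{definition}

\begin{lemma}\label{basic}
Let $\alg A$ be a non-trivial idempotent algebra.
\begin{enumerate}
\item If $\var V_\Id\le\Var(\alg A)$, then $\var V\notin\FF(\alg A)$. The converse holds if $\alg A$ is finite.
\item If the projections are the only binary term operations $d$ of $\alg A$ that satisfy $d(d(x,y),d(u,v))=d(x,v)$, then $\FF(\alg A)$ is a proper Maltsev filter.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim of (1) is clear. If $\var V\notin\FF(\alg A)$, then any finitely many of the requirements on a homomorphism from the clone of $\var V_\Id$ to $\clo(\alg A)$ can be met. A finite algebra has finitely many term operations of each arity, so compactness gives the converse.

For (2), let $\sigma$ and $\tau$ be idempotent conditions in disjoint signatures, neither admitted by $\alg A$. Take a new symbol $d$ and a new variable $z$. Let $\rho$ consist of the idempotent laws for all symbols, the identity for $d$ in (2), the identities $d(s,z)=d(t,z)$ for $s=t$ in $\sigma$, and the identities $d(z,s)=d(z,t)$ for $s=t$ in $\tau$. Both $\var V_\sigma$ and $\var V_\tau$ admit $\rho$, with projections for the missing symbols, but $\alg A$ does not. So the countably many idempotent conditions that fail in $\alg A$ form a downward directed set. This set has a coinitial descending sequence.
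\end{proof}

Thus, if $\alg A$ is the two-element set, semilattice or lattice, then $\var V\in\FF(\alg A)$ means that $\var V_\Id\not\le\Var(\alg A)$. This holds precisely when $\var V$ is Taylor~\cite{T}, Hobby-McKenzie~\cite[Lemma 9.5]{HM}, or $n$-permutable for some $n$~\cite{VW}, respectively.

\subsection{Semirings}

Semirings have $0$ and $1$, and satisfy $0r=0$. For a commutative semiring $R$, let $\alg A_R$ be the algebra on $R$ whose operations are the maps $r_1x_1+\dots+r_nx_n$ with $r_1+\dots+r_n=1$. These maps form a clone, and each of them determines its coefficients. For the semiring $\mathbb N$ of non-negative integers we get only projections. For the {\em Boolean semiring} $\{0,1\}$, where $1+1=1$, we get the clone of the two-element semilattice.

Let $N(R)$ be the ideal of the elements $a$ that have an additive inverse $-a$. Let $J(R)$ be the set of finite sums of products $ab$ with $a,b\in N(R)$. It is an ideal and an additive group, so the pairs $(r,r+a)$ with $a\in J(R)$ form a congruence. Let $\overline R$ be the quotient. If $r+s\in J(R)$, then $r\in N(R)$, and therefore $J(\overline R)=0$. Note that $J(R)=0$ is a first-order property of $R$.

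\begin{lemma}\label{compact}
Let $R$ be a commutative semiring.
\begin{enumerate}
\item If $S\equiv R$, then $\alg A_S$ and $\alg A_R$ admit the same idempotent conditions.
\item If $\var V_1,\var V_2\notin\FF(\alg A_R)$, then there is an $S\equiv R$ such that $(\var V_j)_\Id\le\Var(\alg A_S)$ for $j=1,2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The algebra $\alg A_R$ admits $\sigma$ if and only if a certain finite system of polynomial equations for the coefficients of the operations is solvable in $R$. This proves (1). In the same way, the two clone homomorphisms in (2) are the solutions of two infinite systems in disjoint sets of unknowns. All finite subsystems are solvable in $R$, so compactness applies.
\end{proof}

\subsection{Strictly simple idempotent algebras}

A finite non-trivial algebra is {\em strictly simple} if it is simple and its proper subalgebras are singletons. For a permutation group $\Gamma$ on $A$, let $\mathscr I(\Gamma)$ be the clone of the idempotent operations that commute with $\Gamma$. For a fixed element $0\in A$, put
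$$X_j=\{(a_1,\dots,a_j)\in A^j\colon a_i=0\text{ for some }i\}.$$
For $2\le k\le\omega$, let $\mathscr C_k$ be the clone of the operations that preserve $X_j$ for all integers $2\le j\le k$.

\begin{theorem}[Post~\cite{P} for $|A|=2$, Szendrei~\cite{Sz} for $|A|>2$]\label{list}
Up to renaming the elements, the clone of a strictly simple idempotent algebra $\alg A$ is one of the following:
\begin{enumerate}[\rm(a)]
\item $\mathscr I(\Gamma)$, where each non-identity member of $\Gamma$ has at most one fixed point;
\item the clone of the idempotent term operations of a finite simple module;
\item $\mathscr I(\Gamma)\cap\mathscr C_k$, where $2\le k\le\omega$, and $\Gamma$ fixes $0$ and acts freely on $A\setminus\{0\}$;
\item a clone of monotone operations on $\{0,1\}$ that contains $x\wedge(y\vee z)$;
\item the clone generated by the majority operation on $\{0,1\}$;
\item the clone of the two-element set or of the two-element semilattice.
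\end{enumerate}
\end{theorem}

Let $\alg N$ be the algebra $(\{0,1\};x\wedge(y\vee z))$. By~\cite{P}, its clone consists of the monotone idempotent members of $\mathscr C_\omega$.

In cases (c) and (d), let $t(x,y,z)$ be $x$ if $x\in\{y,z\}$ and $0$ otherwise. This is a term operation, and on $\{0,1\}$ it equals $x\wedge(y\vee z)$. The terms $x$, $t(x,y,z)$, $t(x,z,z)$, $t(z,y,x)$, $z$ are J\'onsson terms. By J\'onsson's lemma~\cite{J}, in these cases every member of $\Var(\alg A)$ embeds in a power of $\alg A$.

\subsection{Retracts of powers}

Several of our counterexamples use the following special case of a construction of McKenzie~\cite{M}.

\begin{definition}
Let $\alg A$ be an idempotent algebra, and let $e=(e_1,\dots,e_m)$ be a tuple of $m$-ary terms that defines a retraction of $A^m$ onto a set $D$. Let $\alg D$ be the algebra on $D$ whose operations are all maps $D^n\to D$ with coordinates given by $mn$-ary terms of $\alg A$. We put $\Var(\alg A,e)=\Var(\alg D)$.\vege
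\end{definition}

\begin{lemma}\label{retract}
For every $\alg G\in\Var(\alg A,e)$ there is a $\alg B\in\Var(\alg A)$ such that, up to isomorphism, $G=e(B^m)$ and the operations of $\alg G$ are given by the same terms as those of $\alg D$. Every congruence or compatible order of $\alg G$ is induced coordinatewise by a congruence or compatible order of $\alg B$, respectively.
\end{lemma}
\begin{proof}
By idempotency, $D$ contains the constant tuples. So $\alg D$ has the operations $\pi_i(z)=(z_i,\dots,z_i)$ and $\varepsilon(z^1,\dots,z^m)=e(z^1_1,\dots,z^m_1)$. For each term $s$ of $\alg A$ it also has the operation $\hat s(z^1,\dots,z^n)$ whose value is the constant tuple with entry $s(z^1_1,\dots,z^n_1)$.

The following statements are expressed by identities of $\alg D$, so they hold in $\alg G$. The $\pi_i$ are retractions onto a common set $B$. The $\hat s$ turn $B$ into a member of $\Var(\alg A)$. The maps $(\pi_1,\dots,\pi_m)$ and $\varepsilon$ are mutually inverse bijections between the base set and $e(B^m)$. Under these bijections each operation is given by its coordinate terms. The last claim of the lemma holds because a compatible relation is preserved by the $\pi_i$, the $\hat s$ and $\varepsilon$.
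\end{proof}

\section{Partitioned structures and joins of varieties}

\begin{definition}
A {\em partitioned structure} is a relational structure with a distinguished equivalence $\theta$ such that each tuple of each other relation lies in a single $\theta$-class. Its {\em blocks} are the substructures induced on the $\theta$-classes. Any relational structure can be regarded as a partitioned structure with one block.\vege
\end{definition}

If a partitioned structure is compatible in $\var V$, then its blocks are compatible in $\var V_\Id$. Our first lemma goes in the opposite direction. It is related to~\cite[Lemma 3.3]{BGMZ2}, and the idea of realizing algebras of $\var V_\Id$ on congruence classes goes back at least to~\cite{KS1}.

\begin{lemma}\label{extension}
For every $\alg B\in\var V_\Id$ there is an algebra $\alg B^+\in\var V$ that contains $B$ as a generating set and has the following properties.
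\begin{enumerate}
\item For a term $s$ and a tuple $\bar b$ from $B$, we have $s^{\alg B^+}(\bar b)\in B$ if and only if $s$ is idempotent. In this case $s^{\alg B^+}(\bar b)=s^{\alg B}(\bar b)$.
\item Every endomorphism of $\alg B$ extends to an endomorphism of $\alg B^+$.
\item Let $\rho$ be a compatible relation of $\alg B$, and let $\rho^+$ be the compatible relation of $\alg B^+$ generated by $\rho$. Then every tuple of $\rho^+$ with an entry in $B$ lies in $\rho$.
\item Let $\rel B$ be a partitioned structure compatible in $\alg B$. Replace $\theta$ by the transitive closure of $\theta^+$, and every other relation $\rho$ by $\rho^+$. The result $\rel B^+$ is a partitioned structure compatible in $\alg B^+$, and every block of $\rel B$ is a block of $\rel B^+$.
\end{enumerate}
In particular, $B$ is a congruence class of $\alg B^+$.
\end{lemma}
\begin{proof}
Let $\alg F$ be the free algebra of $\var V$ on the generators $x_b$, $b\in B$. Let $I\subseteq F$ be the set of idempotent terms. It carries the free algebra of $\var V_\Id$ on these generators, so $x_b\mapsto b$ extends to a $\var V_\Id$-homomorphism $\nu\colon I\to B$. Let $\gamma$ be the congruence of $\alg F$ generated by $\ker\nu$.

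As an equivalence, $\gamma$ is generated by the pairs
$$\bigl(s(u,x_{b_1},\dots,x_{b_n}),\ s(v,x_{b_1},\dots,x_{b_n})\bigr)$$
where $s$ is a term and $(u,v)\in\ker\nu$. Identifying all generators turns both entries into $s(x,\dots,x)$. So either both entries lie outside $I$, or $s$ is idempotent and the pair is in $\ker\nu$. Hence $I$ is a union of $\gamma$-classes, and $\gamma$ restricts to $\ker\nu$ on $I$. Put $\alg B^+=\alg F/\gamma$ and identify $I/\gamma$ with $B$. This gives (1).

If $h$ is an endomorphism of $\alg B$, then the endomorphism $x_b\mapsto x_{h(b)}$ of $\alg F$ preserves $\ker\nu$, and hence $\gamma$. This gives (2). Each tuple of $\rho^+$ arises by applying a single term to tuples of $\rho$, so (3) follows from (1).

The relation $\theta^+$ is reflexive, symmetric and compatible, so its transitive closure is a congruence. Any two entries of a tuple of $\rho^+$ are $\theta^+$-related. Now (4) follows from (3).
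\end{proof}

In the next proof, the multiplication by a discrete structure is taken from~\cite{BGMZ2,GMZ2}. Item (2) will free us from controlling the isomorphism types of the blocks.

\begin{lemma}\label{matching}
Let $\rel G_1$ and $\rel G_2$ be partitioned structures of the same signature, compatible in the non-trivial varieties $\var V_1$ and $\var V_2$, respectively. Let $\rel X$ be a block of $\rel G_1$.
\begin{enumerate}
\item If the same isomorphism types of blocks occur in $\rel G_1$ and $\rel G_2$, then $\rel X$ is compatible in $(\var V_1\vee\var V_2)_\Id$.
\item If the same complete theories of blocks occur in $\rel G_1$ and $\rel G_2$, then some $\rel X'\equiv\rel X$ is compatible in $(\var V_1\vee\var V_2)_\Id$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\kappa$ be an infinite cardinal that bounds the sizes of the two structures and of the signatures of the two varieties. Then $\var V_j$ has an algebra of size $\kappa$. On this algebra, let each relation symbol, including $\theta$, denote the set of constant tuples. The product $\rel H_j$ of $\rel G_j$ with this structure is compatible in $\var V_j$, and it is the disjoint union of $\kappa$ copies of $\rel G_j$.

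In case (1), $\rel H_1\cong\rel H_2$. So $\rel H_1$ is compatible in $\var V_1\vee\var V_2$, and the claim follows.

In case (2), mark one block elementarily equivalent to $\rel X$ in each $\rel H_j$ by a new unary relation. The two expanded structures are elementarily equivalent. Indeed, in a finite Ehrenfeucht-Fra\"iss\'e game on a finite reduct, the second player first pairs the marked blocks. Whenever an unpaired block is entered, she pairs it with an unpaired block of the same theory on the other side. In each pair of blocks she follows a winning strategy. She wins, since no relation connects different blocks.

Now expand $\rel H_j$ further by the operations of $\var V_j$, and apply Robinson's theorem. We obtain a partitioned structure compatible in $\var V_1\vee\var V_2$ whose marked block is elementarily equivalent to $\rel X$.
\end{proof}

\begin{theorem}\label{same}
Suppose that $\var V_1$ and $\var V_2$ admit the same idempotent conditions.
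\begin{enumerate}
\item If a relational structure $\rel X$ is compatible in $(\var V_1)_\Id$, then some $\rel X'\equiv\rel X$ is compatible in $(\var V_1\vee\var V_2)_\Id$.
\item Every linear idempotent condition admitted by $\var V_1\vee\var V_2$ is admitted by $\var V_1$.
\item If $\alg A$ is finite and idempotent, and $\var V_1\notin\FF(\alg A)$, then $\var V_1\vee\var V_2\notin\FF(\alg A)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that the varieties and $\alg A$ are non-trivial. Let $i,j\in\{1,2\}$. If a structure is compatible in $(\var V_i)_\Id$, then any finitely many identities of $(\var V_j)_\Id$ can be satisfied by its polymorphisms. By compactness, it has an elementary extension that is compatible in $(\var V_j)_\Id$.

For a partitioned structure $\rel G$ in the signature of $\rel X$, let $\Theta(\rel G)$ be the set of the complete theories of its blocks. This set can only grow under elementary extensions, because each block is definable from any of its elements. Let $\mathscr P$ be the family of the sets $\Theta(\rel G)$ that contain the theory of $\rel X$, where $\rel G$ is compatible in $(\var V_1)_\Id$. Then $\Theta(\rel X)\in\mathscr P$.

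Every chain in $\mathscr P$ has an upper bound in $\mathscr P$. To see this, take the axioms of a partitioned structure compatible in an algebra of $(\var V_1)_\Id$. For each theory $T$ in the union of the chain, add a new constant and the sentences saying that its block satisfies $T$. Then apply compactness.

By Zorn's lemma, $\mathscr P$ has a maximal member $\Theta(\rel G)$. For $j=1,2$, take an elementary extension of $\rel G$ compatible in $(\var V_j)_\Id$, and apply Lemma~\ref{extension}(4) to it. We get a structure $\rel G_j$ compatible in $\var V_j$ with $\Theta(\rel G)\subseteq\Theta(\rel G_j)$. Some elementary extension of $\rel G_j$ is compatible in $(\var V_1)_\Id$, so maximality yields $\Theta(\rel G_j)=\Theta(\rel G)$. Now (1) follows from Lemma~\ref{matching}(2).

For (2), let $\sigma$ be a linear idempotent condition in the variables $x_1,\dots,x_m$ that $\var V_1$ does not admit. Let $\alg X$ be the free algebra of $(\var V_1)_\Id$ on these variables. By the {\em table} of an $n$-ary operation we mean the tuple of its values on $\{x_1,\dots,x_m\}^n$. The tables of the $n$-ary term operations of $\alg X$ form a compatible relation $\rho_n$. Let $\rel X$ have the relations $\rho_n$ and $\{x_1\},\dots,\{x_m\}$.

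The following are first-order properties of $\rel X$. The relations $\{x_i\}$ are singletons, and $\rho_n$ contains the tables of the projections. Moreover, no choice of tables from the $\rho_n$ for the symbols of $\sigma$ satisfies the equalities that $\sigma$ prescribes between their entries and the $x_i$. The last property holds because $\alg X$ is free. In any structure with these properties, the table of an $n$-ary polymorphism lies in $\rho_n$, so the polymorphisms cannot satisfy $\sigma$. Thus (1) implies (2).

For (3), apply (1) to the set $A$ with all compatible relations of $\alg A$, and use Lemma~\ref{basic}(1).
\end{proof}

\begin{corollary}\label{criterion}
Let $\FF$ be the class of the varieties that admit some member of a fixed set of linear idempotent conditions, or let $\FF=\FF(\alg A)$ for a finite idempotent algebra $\alg A$. Then $\FF$ is prime if and only if $\var V\vee\var W\notin\FF$ whenever $\var V,\var W\notin\FF$ and $\var W$ is idempotent.
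\end{corollary}
\begin{proof}
Only sufficiency needs proof. Let $\Sigma$ be the set of the idempotent conditions $\sigma$ with $\var V_\sigma\notin\FF$, and let $\var W=\bigvee_{\sigma\in\Sigma}\var V_\sigma$. Let $\var V_1,\var V_2\notin\FF$. By induction, the join of $\var V_j$ with finitely many of the $\var V_\sigma$ is not in $\FF$. A condition admitted by a join is admitted by a finite subjoin, so $\var V_j\vee\var W\notin\FF$. Hence, for both $j$, the idempotent conditions admitted by $\var V_j\vee\var W$ are exactly those in $\Sigma$. By Theorem~\ref{same}, $\var V_1\vee\var V_2\vee\var W\notin\FF$, and so $\var V_1\vee\var V_2\notin\FF$.
\end{proof}

We close this section by showing that linearity cannot be omitted from Theorem~\ref{same}(2). The example is not used later.

\begin{example}
For $p\in\{2,3\}$, let $\var U_p$ be the variety with a constant $0$, unary operations $r,\iota,\lambda$, binary operations $+,\alpha_1,\alpha_2$ and a ternary operation $\gamma$, defined as follows. The map $r$ is a retraction onto a set $M$, and $(M;+,0)$ is a vector space over the $p$-element field. The values of $\iota$ and $\gamma$ lie in $M$. With $\alpha=(\alpha_1,\alpha_2)$, we require
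$$\lambda(\iota(z))=z,\qquad \alpha(0,y)=(y,y),\qquad \gamma(\alpha(u,y),y)=u\ \text{ for }u\in M.$$

First we show that $\var U_2\vee\var U_3$ admits an idempotent condition $\sigma$ that has no non-trivial finite model. Fix an element $y$ in an algebra $\alg G$ of the join, and give the sets $G,M_2,M_3$ the base points $y,0_2,0_3$. Each of these sets, with base point $b$, embeds in $M_p$ by $z\mapsto\iota_p(z)-\iota_p(b)$. These embeddings preserve base points and have left inverses given by terms. The maps $\alpha(\cdot,y)$ and $\gamma(\cdot,y)$ of $\var U_p$ identify $M_p$ with a retract of $G^2$, with base point $(y,y)$. Now the two retractions, the two additions, the embeddings and their left inverses are all given by tuples of terms with the extra variable $y$. These terms are idempotent, since the maps preserve base points. Let $\sigma$ consist of the idempotent laws and the identities that express the listed properties of these maps. In a finite model of $\sigma$, the two retracts have the same size, which is a power of both $2$ and $3$. The model embeds in them, so it is trivial.

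Let $p_i=2$ for even $i$ and $p_i=3$ for odd $i$. Let $\var W_0$ be the variety of sets, and let $\var W_{i+1}=(\var U_{p_i}\vee\var W_i)_\Id$. This sequence is increasing. So both varieties $\var U_p\vee\bigvee_i\var W_i$ admit exactly those idempotent conditions that are admitted by some $\var W_i$. Their join admits $\sigma$. It remains to find a non-trivial finite member of $\var W_\ell$ for each $\ell\ge1$.

Choose $3^\ell=m_0\le m_1\le\dots\le m_\ell\le m_0^2$ such that $m_{\ell-i}$ is a power of $p_i$ for $i<\ell$. For $w\in\mathbb Z^j$, let $h(w)$ be the largest $i$ with $w_i\ne0$, and let $h(0)=0$. Put
$$T_j=\{(w,a)\colon w\in\mathbb Z^j,\ 0\le a<m_{h(w)}\}.$$
Let $\alg T_j$ have all operations for which, for every $i$, the entry $w_i$ of the value depends only on the entries $w_i$ of the arguments. For $j\ge1$, the idempotent ones preserve the copy of $T_{j-1}$ given by $w_j=0$. Hence $\Var(\alg T_j)_\Id\le\Var(\alg T_{j-1})$.

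If $j\ge1$ and $m_j$ is a power of $p$, then $\var U_p\le\Var(\alg T_j)$. Indeed, take
$$M=\mathbb Z^{j-1}\times(\mathbb Z\setminus\{0\})\times\{0,\dots,m_j-1\}$$
with a vector space structure on each of its $j+1$ factors. Let $r$ replace $w_j=0$ by $1$. Let $\iota$ apply a bijection $\mathbb Z\to\mathbb Z\setminus\{0\}$ to $w_j$. Let $\lambda$ apply a left inverse of this map to $w_j$, and reset $a$ to $0$ if it is too large. For $u\in M$, give both $\alpha_i(u,y)$ the $w$-part $w'=w(y)+w(u)-w(0)$, computed in $\mathbb Z^j$. As $m_j\le m_0^2$, we can encode $a(u)$ in their two $a$-parts by an injection depending on $y$ and $w'$, chosen so that $\alpha(0,y)=(y,y)$. Let $\gamma$ recover $w(u)$ by the same linear equation, replacing a last entry $0$ by $1$, and decode $a(u)$, with $0$ as default value. The operations $+$ and $\alpha_i$ are extended to $T_j$ through $r$.

By induction, $\var W_i\le\Var(\alg T_{\ell-i})$ for all $i\le\ell$. So $\var W_\ell$ has a member with $m_0$ elements.\vege
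\end{example}

\section{Commutative semirings}

Let $R$ be a commutative semiring. An {\em $R$-structure} is a partitioned structure whose blocks are $R$-semimodules, and whose relations other than $\theta$ are the graphs of the addition and of the scalar multiplications in the blocks. Its polymorphisms are the operations that preserve $\theta$ and are $R$-linear on each product of blocks. A product of $R$-structures is an $R$-structure, and its blocks are the products of blocks. Compatible $R$-structures are semiring analogues of Beck modules~\cite{Be}.

\begin{lemma}\label{linear}
Suppose that $J(R)=0$ and $\var V_\Id\le\Var(\alg A_R)$. Then for every $R$-semimodule $M$ there is an $R$-structure $\rel P(M)$, compatible in $\var V$, that has a block isomorphic to $M$ and a one-element block.
\end{lemma}
\begin{proof}
Let $\xi$ be a homomorphism from the clone of $\var V_\Id$ to $\clo(\alg A_R)$. Let $D$ be the set of the terms of $\var V$ in $x,y$, and let $Q$ be the set of its terms in $z,x,y$. We suppress $x$ and $y$, so we write $q(z)$ for $q(z,x,y)$ and $p\circ q$ for $p(q(z))$. For an idempotent $q\in Q$, let $\partial q$ be the coefficient of $z$ in $\xi(q)$. If $p$ and $q$ are both idempotent, then $\partial(p\circ q)=\partial p\cdot\partial q$.

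For $d\in D$, put
$$\In(d)=\{q\in Q\colon q(x)=d\},\qquad \Out(d)=\{p\in Q\colon p(d)=x\}.$$
If $q\in\In(d)$ and $p\in\Out(d)$, then $(p\circ q)(x)=x$, so $p\circ q$ is idempotent. For $q\in\In(d)$ and $m\in M$ we can therefore define $[q,m]\in M^{\Out(d)}$ by
$$[q,m](p)=\partial(p\circ q)\,m.$$
Let $P_d$ be the set of the finite sums of these elements. It is a semimodule, since $r[q,m]=[q,rm]$ by commutativity. Let $\rel P(M)$ be the disjoint union of the $P_d$.

For $s\in Q$ and $v\in P_d$, define $s_*v\in M^{\Out(s(d))}$ by $(s_*v)(p)=v(p\circ s)$. The map $s_*$ is $R$-linear, and $s_*[q,m]=[s\circ q,m]$. So it maps $P_d$ into $P_{s(d)}$. Moreover, $z_*$ is the identity and $(s\circ s')_*=s_*s'_*$.

\begin{cla}
Let $n\ge0$, let $g$ be a term in $z_1,\dots,z_n,x,y$, and let $s_1,\dots,s_n\in Q$. Then for all $v\in P_d$,
$$g(s_1(z),\dots,s_n(z))_*v=\sum_{i=1}^n g(s_1(d),\dots,s_i(z),\dots,s_n(d))_*v.$$
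\end{cla}
\begin{claimproof}
We may assume that $v=[q,m]$. Let $p\in\Out(g(s_1(d),\dots,s_n(d)))$, and put
$$h=p\bigl(g(s_1(q(z_1)),\dots,s_n(q(z_n)))\bigr).$$
Substituting $x$ for all $z_i$ turns $h$ into $x$, so $h$ is idempotent. Let $r_i$ be the coefficient of $z_i$ in $\xi(h)$. Substituting $z$ for all $z_i$ shows that the left side takes the value $(r_1+\dots+r_n)m$ at $p$. Substituting $z$ for $z_i$ and $x$ for the other $z_j$ shows that the $i$-th summand on the right takes the value $r_im$.
\end{claimproof}

For an $n$-ary term $f$ of $\var V$ and $v_i\in P_{d_i}$, define
$$f^{\alg P}(v_1,\dots,v_n)=\sum_{i=1}^n f(d_1,\dots,d_{i-1},z,d_{i+1},\dots,d_n)_*v_i\ \in P_{f(d_1,\dots,d_n)}.$$
This is a polymorphism of $\rel P(M)$. By the case $n=0$ of the Claim, $s_*=0$ if $z$ does not occur in $s$. Hence $f\mapsto f^{\alg P}$ preserves projections.

To check composition, let $f$ be $k$-ary and let $g_1,\dots,g_k$ be $n$-ary. Put $c_j=g_j(d_1,\dots,d_n)$, and let $s_{ji}\in Q$ arise from this expression by writing $z$ in the $i$-th place. By the Claim,
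\begin{align*}
f(g_1,\dots,g_k)^{\alg P}(\bar v)&=\sum_i f(s_{1i},\dots,s_{ki})_*v_i\\
&=\sum_j f(c_1,\dots,c_{j-1},z,c_{j+1},\dots,c_k)_*\sum_i(s_{ji})_*v_i\\
&=f^{\alg P}(g_1^{\alg P}(\bar v),\dots,g_k^{\alg P}(\bar v)).
\end{align*}
So $f\mapsto f^{\alg P}$ is a clone homomorphism, and $\rel P(M)$ is compatible in $\var V$.

The members of $\In(x)=\Out(x)$ are idempotent, so $[q,m]=[z,(\partial q)m]$ in $P_x$. Since $[z,m](z)=m$, the map $m\mapsto[z,m]$ is an isomorphism from $M$ to $P_x$.

Finally, let $q\in\In(y)$ and $p\in\Out(y)$, that is, $q(x,x,y)=y$ and $p(y,x,y)=x$. Both terms are idempotent. Comparing the coefficients of $x$ in the first identity and of $y$ in the second gives $\partial q,\partial p\in N(R)$. Hence $\partial(p\circ q)\in J(R)=0$, and $P_y$ is a singleton.
\end{proof}

\begin{corollary}\label{joins}
Let $R$ be non-trivial with $J(R)=0$. If $(\var V_j)_\Id\le\Var(\alg A_R)$ for $j=1,2$, then $(\var V_1\vee\var V_2)_\Id\le\Var(\alg A_R)$.
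\end{corollary}
\begin{proof}
Let $\rel P_j(M)$ be the structure that Lemma~\ref{linear} gives for $\var V_j$. In $\omega$ steps we build a set $\mathscr M$ of semimodules that contains $R$ and, with each member $M$, all blocks of $\rel P_1(M)$ and $\rel P_2(M)$. Let $\kappa\ge|\mathscr M|$ be an infinite cardinal, and put
$$\rel G_j=\prod_{(M,\alpha)\in\mathscr M\times\kappa}\rel P_j(M).$$
This structure is compatible in $\var V_j$, and each of its blocks is a product of $\kappa$ members of $\mathscr M$. Conversely, every such product $\prod_{\alpha<\kappa}M_\alpha$ is isomorphic to a block. To get it, choose a block isomorphic to $M_\alpha$ in the factor indexed by $(M_\alpha,\alpha)$, and a one-element block in all remaining factors.

Thus $\rel G_1$ and $\rel G_2$ have the same blocks up to isomorphism, and the semimodule $R$ is among them. By Lemma~\ref{matching}(1), it is compatible in $(\var V_1\vee\var V_2)_\Id$. Its idempotent polymorphisms are the operations of $\alg A_R$.
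\end{proof}

For the converse we need one test variety. Let $\var Z$ have a binary operation $f$ and a constant $c$, subject to
$$f(x,x)=x,\qquad f(x,c)=f(c,x)=c.$$
A term that contains $c$ equals $c$. A two-element left zero semigroup with a zero adjoined lies in $\var Z$, and the terms without $c$ act as projections on its non-zero elements. So $\var Z_\Id$ interprets in every variety, and $\var Z$ lies in no $\FF(\alg A)$.

\begin{theorem}\label{semiring}
Let $R$ be a non-trivial commutative semiring. Then $\FF(\alg A_R)$ is prime if and only if $\alg A_R$ and $\alg A_{\overline R}$ admit the same idempotent conditions. If $R$ is directly indecomposable, then $\FF(\alg A_R)$ is a proper Maltsev filter.
\end{theorem}
\begin{proof}
Suppose that the two algebras admit the same idempotent conditions. Then we may replace $R$ by $\overline R$ and assume that $J(R)=0$. Let $\var V_1,\var V_2\notin\FF(\alg A_R)$, and choose $S$ by Lemma~\ref{compact}(2). Then $J(S)=0$, so Corollary~\ref{joins} gives $\var V_1\vee\var V_2\notin\FF(\alg A_S)=\FF(\alg A_R)$.

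Conversely, suppose that $\FF(\alg A_R)$ is prime. Then it does not contain $\var Z\vee\Var(\alg A_R)$. So there is a homomorphism $\xi$ from the clone of the idempotent terms of this join to $\clo(\alg A_S)$ for some $S\equiv R$. For $a\in N(R)$, the algebra $\alg A_R$ has the operation
$$s_a(x,u,w)=x+au+(-a)w.$$
For $a,b\in N(R)$, consider the term
$$h(x,u,v,w)=s_a\bigl(x,\ f(s_b(c,u,w),s_b(c,v,w)),\ c\bigr)$$
of the join. It satisfies $h(x,w,v,w)=h(x,u,w,w)=x$. So $h$ is idempotent, and $u$ and $v$ have coefficient $0$ in $\xi(h)$. The same identities then give $\xi(h)=x$. On the other hand,
$$h(x,u,u,w)=s_a(x,s_b(c,u,w),c)=s_{ab}(x,u,w).$$
Hence $\xi(s_{ab})=x$. Since $s_{a+a'}(x,u,w)=s_a(s_{a'}(x,u,w),u,w)$, we get $\xi(s_a)=x$ for all $a\in J(R)$.

The natural homomorphism $\clo(\alg A_R)\to\clo(\alg A_{\overline R})$ is onto: if $\sum r_i=1+a$ with $a\in J(R)$, then we can add $-a$ to $r_1$. Suppose that it identifies $g=\sum r_ix_i$ and $g'=\sum(r_i+a_i)x_i$, where $a_1,\dots,a_n\in J(R)$. For $a=\sum a_i$ we have $1+a=1$, and hence $1+(-a)=1$. Therefore
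$$g'=g+\sum a_ix_i+(-a)g=s_{a_n}(\cdots s_{a_1}(g,x_1,g)\cdots,x_n,g),$$
and so $\xi(g')=\xi(g)$. Thus $\xi$ induces a homomorphism $\clo(\alg A_{\overline R})\to\clo(\alg A_S)$. By Lemma~\ref{compact}(1), $\alg A_R$ admits every idempotent condition that $\alg A_{\overline R}$ admits. The reverse inclusion is clear.

For the last claim, suppose that the term operation $ax+by$ satisfies the identity in Lemma~\ref{basic}(2). Then $a+b=1$ and $ab=0$, so $R\cong aR\times bR$. If $R$ is directly indecomposable, then the operation is a projection.
\end{proof}

For instance, $\FF(\alg A_R)$ is prime whenever $0$ is the only additively invertible element of $R$. It is never prime when $R$ is a non-trivial ring, since then $\overline R$ is trivial.

\begin{corollary}
The Hobby-McKenzie and the Taylor filters are prime, and there are continuum many prime Maltsev filters between them.
\end{corollary}
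\begin{proof}
For the first claim, apply the theorem to the Boolean semiring and to $\mathbb N$. For a set $P$ of primes, let $R_P$ be the semiring of rationals generated by the numbers $1/p$ with $p\in P$. By the theorem, $\FF(\alg A_{R_P})$ is a prime Maltsev filter. It lies between the two given ones, since there are homomorphisms from $\mathbb N$ to $R_P$ and from $R_P$ to the Boolean semiring. The algebra $\alg A_{R_P}$ has a cyclic term of prime arity $p$ if and only if $p\in P$. So these filters are pairwise different.
\end{proof}

It matters in Corollary~\ref{joins} that arbitrary semimodules are allowed as blocks. Let $\rel S$ be the set $\{0,1\}$ with the graph of the meet operation. Lemma 5.1 of~\cite{BGMZ2} asserts that every non-Hobby-McKenzie variety has a compatible disjoint union of powers of $\rel S$, not all of them singletons. The following variety has none.

\begin{example}\label{gap}
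Let $\alg S$ be the two-element meet semilattice, and let $e(a,b)=(a\wedge b,b)$. Then $D=\{00,01,11\}$. The operations of $\alg D$ are monotone, so the idempotent ones preserve $\{01,11\}$. There they act as meets of variables. Hence $\Var(\alg S,e)$ is not Hobby-McKenzie.

Suppose that a disjoint union as above is compatible in $\alg G\in\Var(\alg S,e)$. By Lemma~\ref{retract}, $G=\{(a,b)\in B^2\colon a\le b\}$ for a semilattice $\alg B$. The partition into powers of $\rel S$ is the projection of the ternary relation to its first two coordinates, so it is a congruence. It is induced by a congruence of $\alg B$ with a non-singleton class $P$. Thus $L=G\cap P^2$ is one of the powers. Its meet $\sqcap$ commutes with the coordinatewise meet $\wedge$, which is an operation of $\alg G$. Hence
$$x\wedge y=(x\wedge y)\sqcap(y\wedge x)=(x\sqcap y)\wedge(y\sqcap x)=x\sqcap y.$$
So $L$ is a Boolean lattice under the coordinatewise order. Take $p<q$ in $P$. In the interval from $(p,p)$ to $(q,q)$, the only element whose meet with $(p,q)$ is $(p,p)$ is $(p,p)$ itself. So $(p,q)$ has no complement in this interval, a contradiction.

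The step that fails in~\cite{BGMZ2} is the claim that the set $\mathscr C$ defined there is a clone. Its definition allows the coordinate map $z_1(\varphi_1)\wedge z_2(\varphi_2)$, but not the map $z(\varphi_1)\wedge z(\varphi_2)$ obtained by identifying the variables when $\varphi_1\ne\varphi_2$.\vege
\end{example}

\section{Strictly simple idempotent algebras}

We go through the list in Theorem~\ref{list}, beginning with the new prime filters.

\begin{lemma}\label{transitive}
Let $\alg A$ be as in case {\rm(c)}, with $\Gamma$ transitive on $A\setminus\{0\}$. Then $\FF(\alg A)$ is prime.
\end{lemma}
\begin{proof}
Let $\zeta$ be the constant map on $A$ with value $0$, and let $\Gamma_0$ be the monoid $\Gamma\cup\{\zeta\}$. In this proof $j$ ranges over the integers with $2\le j\le k$. We consider partitioned structures with a binary relation for each $g\in\Gamma_0$ and a $j$-ary relation $\rho_j$ for each $j$. We call such a structure {\em admissible} if
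\begin{itemize}
\item the relations for $g\in\Gamma_0$ are the graphs of maps that form an action of $\Gamma_0$, and $\theta=\ker\zeta$;
\item $\rho_j$ contains all tuples $(\zeta x,\dots,\zeta x)$;
\item if $(x_1,\dots,x_j)\in\rho_j$ and $g_1,\dots,g_j\in\Gamma_0$, then $(g_1x_1,\dots,g_jx_j)\in\rho_j$.
\end{itemize}
An admissible structure with one block is called a {\em cell}. The blocks of an admissible structure are cells. In a cell, $\zeta$ is constant, and we denote its value by $0$. A cell is {\em free} if $\Gamma$ acts freely on its non-zero elements. The set $A$ with $\rho_j=X_j$ is a free cell $\rel A$.

\begin{cla1}
If an admissible structure $\rel B$ is compatible in $\alg B\in\var V_\Id$, then $\rel B^+$ is admissible.
\end{cla1}
\begin{claimproof}
Each $g\in\Gamma_0$ acts as an endomorphism of $\alg B$, and so it extends to $\alg B^+$. As $B$ generates $\alg B^+$, the graph of the extension is generated by the graph of $g$, and the extensions form an action. The relation $\theta^+$ is contained in $\ker\zeta$ and contains all pairs $(x,\zeta x)$. So its transitive closure is $\ker\zeta$. The two conditions on $\rho_j$ pass to $\rho_j^+$, because $\Gamma_0$ commutes with the term operations.
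\end{claimproof}

For an admissible $\rel H$, we define a partitioned structure $\rel H^\#$ in the signature without $\zeta$. Its elements are the pairs $(x,y)$, where $x\in H$ and $y=(y_{g,n})$ is a family indexed by $(\Gamma\setminus\{1\})\times\omega$ such that $y_{g,n}$ is a fixed point of $g$ in the block of $x$. The relations $\theta$ and $\rho_j$ are pulled back along $(x,y)\mapsto x$, and $g(x,y)=(gx,y)$ for $g\in\Gamma$. If $\rel H$ is compatible in an algebra, then $\rel H^\#$ is compatible in a subalgebra of a power of that algebra.

The blocks of $\rel H^\#$ are the structures $\rel C^\#$, where $\rel C$ is a block of $\rel H$. The base set of $\rel C^\#$ has the form $C\times Y$. Here $Y$ is a singleton if $\rel C$ is free, and is infinite otherwise. Replacing an infinite $Y$ by another infinite set does not change the theory of $\rel C^\#$. Indeed, the second player wins by copying the first coordinates and the equalities between the second coordinates.

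For a set $\Omega$, let $W(\Omega)$ be the set of the tuples in $A^\Omega$ with at most one non-zero entry. It is a subalgebra of $\alg A^\Omega$, since $X_2$ is compatible in $\alg A$. We call a cell on $W(\Omega)$ {\em flat} if its zero is the zero tuple, $\Gamma$ acts by restrictions of automorphisms of $\alg A^\Omega$, and membership in $\rho_j$ depends only on the supports of the $j$ entries.

\begin{cla2}
For every cell $\rel C$ there is a flat cell $\rel E$ with $\rel E^\#\equiv\rel C^\#$.
\end{cla2}
\begin{claimproof}
Suppose that $\rel C$ is free, and let $\Omega$ be the set of its non-zero orbits. Since $\Gamma$ acts regularly on $A\setminus\{0\}$, we can identify $C$ with $W(\Omega)$, where $\Gamma$ acts coordinatewise. Elements with the same support are in the same orbit, so $\rel C$ itself becomes flat.

Otherwise put $\Omega=C\setminus\{0\}$, and let $\Gamma$ act on $E=W(\Omega)$ by permuting the coordinates. Map each non-zero tuple to the element of its support, and map the zero tuple to $0$. This map commutes with $\Gamma_0$. Pulling back the $\rho_j$ along it gives a flat cell $\rel E$, which is not free. We have $E\setminus\{0\}=\Omega\times(A\setminus\{0\})$, and the action and the relations involve only the first factor. For an infinite set $Y$, a bijection $(A\setminus\{0\})\times Y\to Y$ therefore gives an isomorphism between the structures on $E\times Y$ and $C\times Y$.
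\end{claimproof}

\begin{cla3}
For any non-empty family $\rel E_s$, $s\in S$, of flat cells, there is an admissible structure compatible in $\Var(\alg A)$ that has a block isomorphic to $\rel E_s$ for each $s$.
\end{cla3}
\begin{claimproof}
Let $E_s=W(\Omega_s)$, and let $\Omega$ be the disjoint union of the $\Omega_s$. Then $W(\Omega)$ is the union of the $E_s$ glued at $0$. Taking the unions of the actions and of the relations gives a flat cell $\rel E$ on $W(\Omega)$, which has each $\rel E_s$ as a substructure.

We show that $\rel E$ is compatible in the subalgebra $W(\Omega)$ of $\alg A^\Omega$. This is clear for the action. Let $(x_1,\dots,x_j)\notin\rho_j$. The set $T=\{i\colon x_i\ne0\}$ is non-empty. For $i\in T$, let $\{\omega_i\}$ be the support of $x_i$. Every $(y_1,\dots,y_j)\in\rho_j$ satisfies
$$y_i(\omega_i)=0\quad\text{for some }i\in T.$$
Otherwise, replacing the entries outside $T$ by $0$ would give a member of $\rho_j$ with the same supports as $(x_1,\dots,x_j)$. The displayed condition fails for $(x_1,\dots,x_j)$. It defines a compatible relation, because $X_{|T|}$ is compatible in $\alg A$; for $|T|=1$ this holds by idempotency. So $\rho_j$ is an intersection of compatible relations.

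Now put
$$B=\{(x,u)\in W(\Omega)\times A^S\colon x(\omega)=0\text{ or }u(s)=0\text{ whenever }\omega\notin\Omega_s\}.$$
This is a subalgebra. Let $\theta$ be the kernel of $(x,u)\mapsto u$, and let $\Gamma_0$ act on $x$. Let $\rho_j$ consist of the tuples with a common $u$ whose $x$-parts are related in $\rel E$. We get an admissible compatible structure. The block over a tuple $u$ with support $\{s\}$ is isomorphic to $\rel E_s$.
\end{claimproof}

Let $\Theta$ be the set of the theories of the structures $\rel C^\#$, where $\rel C$ is a cell. By Claims 2 and 3, there is an admissible $\rel B$, compatible in $\Var(\alg A)$, such that every member of $\Theta$ is the theory of a block of $\rel B^\#$. If $\var V\notin\FF(\alg A)$, then $\rel B$ is compatible in $\var V_\Id$ by Lemma~\ref{basic}(1). By Lemma~\ref{extension} and Claim 1, the structure $(\rel B^+)^\#$ is compatible in $\var V$, and the theories of its blocks are exactly the members of $\Theta$.

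The set $\Theta$ does not depend on $\var V$. So if $\var V_1,\var V_2\notin\FF(\alg A)$, then Lemma~\ref{matching}(2) shows that the finite structure $\rel A^\#$ is compatible in $(\var V_1\vee\var V_2)_\Id$. Its idempotent polymorphisms form the clone $\mathscr I(\Gamma)\cap\mathscr C_k$. Hence $\var V_1\vee\var V_2\notin\FF(\alg A)$.
\end{proof}

When $\Gamma$ is not transitive, the sizes of congruence classes give an obstruction.

\begin{lemma}\label{intransitive}
Let $\alg A$ be as in case {\rm(c)}, with $\Gamma$ not transitive on $A\setminus\{0\}$. Then $\FF(\alg A)$ is not prime.
\end{lemma}
\begin{proof}
Put $n=|A|$, so that $|\Gamma|<n-1$. The size of every finite member of $\Var(\alg A)$ is congruent to $1$ modulo $n-1$. This follows by induction: a non-trivial member has a homomorphism onto $\alg A$, and the $n$ fibers are smaller subalgebras.

An idempotent operation that commutes with $\Gamma$ is a term operation of $\alg A$ if it vanishes whenever some fixed variable does. For example, let $w(x,y,z)$ be $x$ if $y=z$ and $0$ otherwise. Then $w$ is a term operation, and $x\wedge y=w(x,x,y)$ is a semilattice operation.

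Fix distinct non-zero elements $a_0,b_0\in A$, and put
$$D=X_2\cup\{(a,a)\colon a\in A\}\cup\{(ga_0,gb_0)\colon g\in\Gamma\}.$$
Then $|D|=1+3(n-1)+|\Gamma|$, so $\Var(\alg A)$ has no member of size $|D|$. Let $e\colon A^2\to D$ fix $D$ and send all other pairs to $(0,0)$. Its coordinates are term operations by the previous paragraph. Let $\var V=\Var(\alg A,e)$.

Let $f=(f_1,f_2)$ be an idempotent operation of $\alg D$. For $b\ne0$ we have $f_2(0,b,\dots,0,b)=b$. Since $f_2$ preserves $X_2$, it follows that $f_2(a_1,0,\dots,a_m,0)=0$ for all $a_i$. So $f$ preserves $A\times\{0\}$. The operation $f_1(x_1,0,\dots,x_m,0)$ induced there lies in $\mathscr I(\Gamma)\cap\mathscr C_k$. Hence $\var V\notin\FF(\alg A)$.

Suppose that $\var V\vee\Var(\alg A)\notin\FF(\alg A)$. By Lemmas~\ref{basic} and~\ref{extension}, some algebra $\alg G$ of this join has a congruence with an $n$-element class $Z$. Apply Lemma~\ref{retract} to its $\var V$-reduct. Then
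$$G=\{(p,q)\in B^2\colon(p_i,q_i)\in D\text{ for all }i\in I\}$$
for a subalgebra $\alg B$ of some power $\alg A^I$. Moreover, the congruence is induced by a congruence $\beta$ of $\alg B$. So $Z=G\cap(P\times Q)$ for two $\beta$-classes $P$ and $Q$.

The set $D$ is closed under replacing entries by $0$. Hence $Z$ is a finite non-empty down-set of the semilattice $P\times Q$. So $P\times Q$ has a least element $(p,q)$, and it lies in $Z$. Let $p'\in P$. Then $w(q,p,p')$ is $\beta$-related to $w(q,p,p)=q$, so $q\le w(q,p,p')$. Thus $q_i=0$ whenever $p_i\ne p'_i$, and therefore $(p',q)\in Z$. This shows that $|P|\le n$. Similarly, $|Q|\le n$.

One of the two classes, say $P$, is not a singleton. As a subalgebra it maps onto $\alg A$, so it is isomorphic to $\alg A$. Hence the congruence class $G\cap P^2=e(P^2)$ has $|D|$ elements. But this class is closed under the idempotent operations of the joinand $\Var(\alg A)$, a contradiction.
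\end{proof}

The next proof follows an idea of~\cite{GMZ1}: one joinand forces a particular bounded poset to appear, and the other joinand cannot act on it monotonically.

\begin{lemma}\label{monotone}
There is a variety $\var V$ such that $\var V_\Id\le\Var(\alg N)$, but $(\var V\vee\Var(\alg N))_\Id$ does not interpret in the variety of distributive lattices.
\end{lemma}
\begin{proof}
Recall that $t(x,y,z)=x\wedge(y\vee z)$, and note that $x\wedge y=t(x,y,y)$.

\begin{cla}
Let $\alg L$ be a subalgebra of $\alg N^I$ with a compatible order $\preceq$ that has a least element $\bot$ and a largest element $\top$. Put $o=\bot\wedge\top$. With intervals, suprema and infima taken in $\preceq$, the following hold.
\begin{enumerate}
\item The intervals $[o,\top]$ and $[\bot,o]$ are sublattices of $\{0,1\}^I$. On the first, $\preceq$ is the coordinatewise order, and on the second it is the reverse order.
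\item Every $x\in L$ is determined by $\sup(x,o)$ and $\inf(x,o)$.
\end{enumerate}
\end{cla}
\begin{claimproof}
We have $o=o\wedge\bot\preceq o\wedge x\preceq o\wedge\top=o$. So $o$ is coordinatewise below every $x\in L$, and $t(x,o,y)=x\wedge y$. If $o\preceq x\preceq y$, then
$$x=x\wedge x\preceq x\wedge y=t(x,o,y)\preceq t(x,x,y)=x.$$
Conversely, if $x,y\in[o,\top]$ and $x=x\wedge y$, then $x\preceq\top\wedge y=y$. So the two orders agree on $[o,\top]$. This interval is a subalgebra, and $t(\top,x,y)$ is the coordinatewise join on it. Reversing $\preceq$ gives the rest of (1).

The element $x\wedge\top$ is above $x\wedge x=x$ and $\bot\wedge\top=o$. If $y$ is above $x$ and $o$, then $x\wedge\top\preceq y\wedge\top=y$. So $\sup(x,o)=x\wedge\top$, and dually $\inf(x,o)=x\wedge\bot$. The coordinatewise join of these two elements is $t(x,\bot,\top)$. It equals $x$, since it lies between $t(x,\bot,x)=x$ and $t(x,x,\top)=x$.
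\end{claimproof}

Let $e(x,y,z)=(t(x,y,z),t(y,z,x),t(z,x,y))$. This is a retraction of $\{0,1\}^3$ onto $D=\{000,110,101,011,111\}$. Under the coordinatewise order, $D$ is the five-element modular non-distributive lattice. Its join is coordinatewise, and its meet is the coordinatewise meet followed by $e$.

Put $\var V=\Var(\alg N,e)$. The operations of $\alg D$ are monotone, so the idempotent ones preserve $\{000,110\}$. The operations induced there arise from terms of $\alg N$ by identifying variables and substituting $0$. They are monotone idempotent members of $\mathscr C_\omega$, so $\var V_\Id\le\Var(\alg N)$.

Suppose that $(\var V\vee\Var(\alg N))_\Id$ interprets in distributive lattices. Then it has a member on $\{0,1\}$ in which $\le$ is compatible. By Lemma~\ref{extension}(3), the transitive closure of $\le^+$ is a compatible quasiorder that is not symmetric. Factoring by its symmetric part gives an algebra $\alg G\in\var V\vee\Var(\alg N)$ with a compatible order $\preceq$ other than equality. By Lemma~\ref{retract}, $G=e(B^3)$ for a subalgebra $\alg B$ of some $\alg N^I$, and $\preceq$ is induced by a compatible order of $\alg B$.

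Apply item (1) of the Claim to a non-singleton interval of $\alg B$. After reversing $\preceq$ if necessary, we get a non-singleton interval $E=[p,q]$ of $\alg B$ that is a sublattice of $\{0,1\}^I$ with the coordinatewise order. The interval of $\alg G$ from $(p,p,p)$ to $(q,q,q)$ is $L=G\cap E^3$. It is a sublattice of $D^I$, and it is closed under the cyclic shift $s$ of the three coordinates.

As an interval, $L$ is also closed under the operation of the joinand $\Var(\alg N)$. Apply the Claim to this member of $\Var(\alg N)$, and let $o\in L$ be the element that it provides. For every $d\in D$, the elements $s(d)$ and $s^2(d)$ have the same join and the same meet with $d$. So item (2) gives $s(o)=s^2(o)$, that is, $o$ is a constant triple. By item (1), there are $u\prec v$ in $E$ such that the interval from $(u,u,u)$ to $(v,v,v)$ is distributive. But its two ends together with $(v,v,u)$, $(v,u,v)$ and $(u,v,v)$ form a sublattice isomorphic to $D$, a contradiction.
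\end{proof}

The two joinands in this lemma admit the same linear idempotent conditions, since applying terms of $\alg N$ coordinatewise and then applying $e$ preserves linear identities. By~\cite{VW}, their join is $n$-permutable for some $n$, while neither joinand is. As $n$-permutability is a linear idempotent condition, the hypothesis of Theorem~\ref{same} cannot be restricted to linear conditions.

We can now complete the classification.

\begin{theorem}\label{simple}
Let $\alg A$ be a finite strictly simple idempotent algebra. Then $\FF(\alg A)$ is prime if and only if one of the following holds.
\begin{enumerate}
\item $\alg A$ is term equivalent to the two-element set or to the two-element semilattice.
\item $\clo(\alg A)=\mathscr I(\Gamma)\cap\mathscr C_k$ for some $0\in A$ and $2\le k\le\omega$, where $\Gamma$ fixes $0$ and acts regularly on $A\setminus\{0\}$.
\end{enumerate}
In these cases, $\FF(\alg A)$ is a prime Maltsev filter.
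\end{theorem}
\begin{proof}
Primeness holds in case (1) by Theorem~\ref{semiring}, and in case (2) by Lemma~\ref{transitive}. Theorem~\ref{semiring} also shows that we get a Maltsev filter in case (1). In case (2), let $d$ be a term operation that satisfies the identity in Lemma~\ref{basic}(2). Then $A$ decomposes as $P\times Q$ with $d((p,q),(p',q'))=(p,q')$. If $d$ is not a projection, then $d(a,0)\ne0$ and $d(0,b)\ne0$ for some $a$ and $b$. This is impossible, as $d$ preserves $X_2$. So Lemma~\ref{basic}(2) applies.

By Lemmas~\ref{intransitive} and~\ref{monotone}, $\FF(\alg A)$ is not prime in the rest of case (c) and in case (d) of Theorem~\ref{list}. In case (e), let $m$ be the majority operation. Then $m(x,y,c)$ is a commutative idempotent term of $\var Z\vee\Var(\alg A)$, and $\alg A$ has no such term. So $\FF(\alg A)$ is not prime.

In cases (a) and (b), $\alg A$ has a term $\tau$ with
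$$\tau(u,u,v)=v,\qquad\tau(\tau(x,u,v),u,v)=x.$$
In case (a), let $\tau(\cdot,u,v)$ interchange $u$ and $v$ and fix the other elements. In case (b), take $u+v-x$. The map $\tau(\cdot,u,v)$ embeds the class of $u$ in the class of $v$ for any congruence. So in $\Var(\alg A)$ all classes of a congruence have the same size.

Let $\var P$ be the variety defined by $l(p(x,y))=x$ and $r(p(x,y))=y$. Read from left to right, these identities form a terminating and confluent rewriting system, and identifying variables preserves normal forms. So the only idempotent terms of $\var P$ are the variables, and $\var P\notin\FF(\alg A)$. If $Z$ is a congruence class of an algebra in $\var P\vee\Var(\alg A)$, then $p$ embeds $Z^2$ in a class of the same congruence. Hence $Z$ is a singleton or is infinite. By Lemmas~\ref{basic} and~\ref{extension}, $\var P\vee\Var(\alg A)\in\FF(\alg A)$.
\end{proof}

In particular, the idempotent clones on $\{0,1\}$ that give prime filters are, up to duality, the clone of projections, the semilattice clone, and the idempotent parts of the clones $\mathscr C_k$ for $2\le k\le\omega$.

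We leave two questions open. For an arbitrary finite idempotent algebra $\alg A$, Corollary~\ref{criterion} is a necessary and sufficient condition for the primeness of $\FF(\alg A)$, but we have no explicit description like the one in Theorem~\ref{simple}. We also do not know whether Corollary~\ref{criterion} holds for all idempotent Maltsev filters.

\end{document}
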